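\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A Note on Counting Powers of Paths in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By R\'edei's theorem, the vertices of any tournament can be arranged in a directed path. The picture changes if we ask for $P^k_\ell$, the $k$-th power of the directed path on $\ell$ vertices. A copy of $P_\ell^k$ is a sequence $x_1,\dots,x_\ell$ of distinct vertices with $x_i\to x_j$ whenever $i<j\le i+k$. Yuster \cite{Y} found tournaments in which every square of a path misses a third of the vertices. So one wants to know the largest $\ell=\ell(n,k)$ for which $P^k_\ell$ appears in all $n$-vertex tournaments.

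After polynomial lower bounds by Yuster \cite{Y} and Gir\~ao \cite{G}, Kor\'andi and Scott proved that $\ell(n,k)$ is linear in $n$. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then showed that $c_k=\lim_{n}\ell(n,k)/n$ is at least $2^{-6k-7}$. The joint paper \cite{ten} gives
\[
2^{-4k-o(k)}\le c_k\le k(k+1)2^{-k}
\]
and asks for the constant in the exponent. A lower bound of the form $2^{-(2+o(1))k}$ is stated in \cite{GKS}.

The upper bound is a first moment computation in a random tournament, where each edge of $P^k_\ell$ costs a factor of $2$. Behind the question there is therefore a counting problem: can a tournament have far fewer copies of $P^k_\ell$ than this computation predicts? For $\ell\le k+1$ the digraph $P^k_\ell$ is a transitive tournament, and random tournaments asymptotically minimise the number of its copies (Coregliano and Razborov \cite{CR}). For $k=1$ they asymptotically \emph{maximise} it (Sah, Sawhney and Zhao \cite{SSZ}). See \cite{FHMZ} for a general study of such inequalities. The proofs in \cite{DMS,ten} cannot give the predicted count, because they embed a denser digraph, with about $3k/2$ edges per vertex instead of $k$.

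We solve the counting problem up to a factor of $2^{o(k)}$ per vertex, for all lengths up to a linear function of $n$. Let $m(n,k,\ell)$ be the minimum number of copies of $P^k_\ell$ in an $n$-vertex tournament. Let $e(P^k_\ell)$ be the number of edges of $P^k_\ell$, which equals $k\ell-\binom{k+1}2$ for $\ell\ge k$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $k$, with $E=Ck^{2/3}\log k$. If $1\le \ell\le n/2^{2k+E}$, then
\[
2^{-e(P^k_\ell)}\Big(\frac{n}{2^{E}\ell}\Big)^{\ell}\ \le\ m(n,k,\ell)\ \le\ 2^{-e(P^k_\ell)}\Big(\frac{16k^2n}{\ell}\Big)^{\ell}.
\]
In particular, $m(n,k,\ell)=\big(n/(2^{k+o(k)}\ell)\big)^\ell$ if also $\ell\ge k^2$.
\end{thm}

So for the number of copies, the constant in the exponent is $1$. If the lower bound held up to $\ell=n/2^{k+o(k)}$, it would give $c_k=2^{-k+o(k)}$. We have not been able to prove this. Our range of $\ell$ gives only $c_k\ge 2^{-2k-o(k)}$, and we do not determine the exponent of $c_k$. The theorem does show that the exponent in the upper bound of \cite{ten} cannot be improved by the same first moment argument in any other model with independently sampled vertices; see the remark at the end.

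\section{Proof of Theorem \ref{main}}

We start with the lower bound. We cut the path into groups of about $k$ consecutive vertices and fill all the groups at the same time, each from right to left. In this order the unfilled positions of a group need the same chosen neighbours, up to $o(k)$ of them. Hence one candidate set per group is enough, and we only have to control the density between consecutive candidate sets. To do so we use the positivity of codegree sums from the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}, and a potential built from a high power of the excess density, an idea of Gupta, Ndiaye, Norin and Wei \cite{GNNW}. The initial sets come from a median ordering, as in \cite{DMS,ten}.

Let $T$ be a tournament on $n$ vertices, and put
\[
s=\lceil k^{1/3}\rceil,\qquad r=s^2,\qquad K=s^3,\qquad q=\frac12-\frac2s,\qquad L=\Big\lceil \frac{\ell}{K}\Big\rceil,\qquad M=\Big\lfloor\frac{n}{Ls+1}\Big\rfloor .
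\]
Then $k\le K\le k+O(s^2)$ and $M\ge n/(4s\ell)$. All constants in the $O$-notation are absolute. For a vertex $x$ and a non-empty set $Y$, write $d(x,Y)=|N^+(x)\cap Y|/|Y|$ and $d(Y,x)=|N^-(x)\cap Y|/|Y|$. We will often use the following averaging fact, where $\alpha,\beta\ge0$.

\begin{itemize}
\item[$(*)$] If at least $(\alpha+\beta)|X||Y|$ edges go from $X$ to $Y$, then at least $\beta|X|$ vertices $x\in X$ satisfy $d(x,Y)\ge\alpha$, and at least $\beta|Y|$ vertices $y\in Y$ satisfy $d(X,y)\ge\alpha$.
\end{itemize}

Our first step is to find disjoint non-empty sets $X_1,\dots,X_{L+1}$ such that, for all $t\le L$,
\begin{equation}\label{start}
\frac{M}{2s}\le |X_t|\le M\qquad\text{and}\qquad d(x,X_{t+1})\ge q+\frac1s\quad\text{for every }x\in X_t .
\end{equation}
Take a median ordering of $T$, that is, one with as many forward edges as possible. Let $X_{L+1}$ consist of its last $M$ vertices. Suppose that $X_{t+1}$ lies in an interval $I$ of length $M$ which is preceded by at least $tsM$ vertices, and let $J$ be the interval of length $sM$ just before $I$. Consider $v\in I$, preceded by $p<M$ vertices of $I$. Moving $v$ to the front of $J$ cannot increase the number of forward edges, so at least half of the $sM+p$ vertices it would pass are in-neighbours of $v$. Hence $v$ has at least $(sM-p)/2\ge(\frac12-\frac1{2s})|J|$ in-neighbours in $J$. By $(*)$, at least $|J|/(2s)$ vertices $x\in J$ satisfy $d(x,X_{t+1})\ge\frac12-\frac1s$. Split $J$ into $s$ intervals of length $M$. One of them contains at least $M/(2s)$ such vertices, and these form $X_t$. This proves \eqref{start}.

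Next we define the potential. For $a>0$, let
\[
g_a(w)=\frac{w^r}{(w/a)^s+(a/w)^s}\quad\text{for } w>0,\qquad g_a(w)=0\quad\text{for }w\le0 .
\]
For disjoint sets $X,Y$ with $Y\neq\emptyset$, put
\[
\Phi(X,Y)=\max_{a>0}\ \sum_{x\in X}g_a\big(d(x,Y)-q\big).
\]
The maximum exists, since the sum is continuous in $a$ and tends to $0$ as $a\to0$ and as $a\to\infty$. The next lemma says that $\Phi$ measures the size of $X$ weighted by the $r$-th power of its excess density. It also says that we can select a vertex while losing little more than half of $\Phi$.

\begin{lem}\label{step}
There is an absolute constant $A$ such that the following hold for $\Phi=\Phi(X,Y)$.
\begin{enumerate}[label=(\alph*)]
\item If $w>0$ and $d(x,Y)\ge q+w$ for all $x\in X$, then $\Phi\ge|X|w^r/2$.
\item If $\Phi>0$, then there are $w>0$ and $X'\subseteq X$ such that $d(x,Y)\ge q+w$ for all $x\in X'$, and $|X'|w^r\ge e^{-8s}\Phi$.
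\item If $\Phi\ge s^3$, then at least $\Phi/s$ vertices $x\in X$ satisfy $d(x,Y)>q$ and
\[
\Phi\big(X\cap N^-(x),\,Y\cap N^+(x)\big)\ge\Big(\frac12-\frac As\Big)\Phi .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $w>0$, write $u=s\ln(w/a)$ and $h=r-s\tanh u$. Then
\[
g_a(w)=\frac{w^r}{2\cosh u},\qquad wg_a'(w)=h\,g_a(w),\qquad w^2g_a''(w)=\Big(h^2-h-\frac{s^2}{\cosh^2u}\Big)g_a(w).
\]
We have $s^2-s\le h\le 2r$, and both $g_a(w)$ and $g_a'(w)$ tend to $0$ as $w\to0$. So $g_a$ is non-decreasing and convex on $\mathbb R$, and for $w\le1$ it satisfies $g_a(w)\le1$ and $g_a'(w)\le r$. Part (a) follows by taking $a=w$.

For the other parts we may delete from $X$ all vertices with $d(x,Y)\le q$. Fix $a$ attaining the maximum in the definition of $\Phi$. For $x\in X$, write
\[
d_x=d(x,Y),\quad w_x=d_x-q,\quad u_x=s\ln(w_x/a),\quad g_x=g_a(w_x),\quad g'_x=g_a'(w_x),\quad \nu_x=g_x/\Phi .
\]
Thus $\nu$ is a probability distribution on $X$, and $\nu_x\le1/\Phi$.

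The choice of $a$ forces $u_x$ to be concentrated under $\nu$. Indeed, let $i$ be an integer, $X^i=\{x\in X:|u_x-i|\le\frac12\}$ and $a'=ae^{i/s}$. For $x\in X^i$ we have $g_{a'}(w_x)=w_x^r/(2\cosh(u_x-i))\ge w_x^r/3$. Hence $\sum_{x\in X^i}w_x^r\le3\Phi$. On the other hand, $g_x\le e^{1/2-|i|}w_x^r$ for $x\in X^i$. Therefore
\begin{equation}\label{tail}
\sum_{x\in X^i}\nu_x\le5e^{-|i|}.
\end{equation}

To prove (b), let $X'=\{x:|u_x|\le4\}$ and $w=ae^{-4/s}$. Then $w\le w_x\le we^{8/s}$ for $x\in X'$. By \eqref{tail}, the set $X\setminus X'$ has $\nu$-measure at most $10\sum_{i\ge4}e^{-i}<\frac12$. So $\Phi/2\le\sum_{x\in X'}g_x\le|X'|w^re^{8s}/2$, as required.

For (c), we first find a single suitable vertex, assuming only that $\Phi\ge s^3/2$. For $x,z\in X$, let
\[
\kappa(x,z)=\frac{|N^+(x)\cap N^+(z)\cap Y|}{|Y|}-d_xd_z .
\]
This is the covariance matrix of the indicator functions of the sets $N^+(x)\cap Y$, so it is symmetric and positive semidefinite. Also $d(z,Y\cap N^+(x))=d_z+\kappa(x,z)/d_x$. Write $\Phi_x=\Phi(X\cap N^-(x),Y\cap N^+(x))$. By the convexity of $g_a$,
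\[
\Phi_x\ge\sum_{z\in X\cap N^-(x)}g_a\Big(w_z+\frac{\kappa(x,z)}{d_x}\Big)\ge\sum_{z\in X\cap N^-(x)}\Big(g_z+\frac{g'_z\,\kappa(x,z)}{d_x}\Big).
\]
Multiply by $\pi_x=d_xg_x'>0$ and sum over $x$. This gives
\begin{equation}\label{sum}
\sum_x\pi_x\Phi_x\ge\sum_{z\to x}\pi_xg_z+\sum_{z\to x}g_x'g_z'\kappa(x,z),
\end{equation}
where the sums on the right run over the edges of $T[X]$.

The terms of the last sum are symmetric in $x$ and $z$, and each pair of distinct vertices contributes exactly once, because $T$ is a tournament. As $\kappa$ is positive semidefinite, $\kappa(x,x)\le d_x$ and $g_x'\le r$, we get
\begin{equation}\label{second}
\sum_{z\to x}g_x'g_z'\kappa(x,z)\ge-\frac12\sum_x(g_x')^2\kappa(x,x)\ge-\frac r2\sum_x\pi_x .
\end{equation}

The other sum is nearly symmetric. To see this, note that $\pi_x=\phi_xg_x$, where $\phi_x=(r-s\tanh u_x)(1+q/w_x)$, and put $\phi=r(1+q/a)$. The ratio $(1+q/w_x)/(1+q/a)$ lies between $1$ and $a/w_x=e^{-u_x/s}$. So $|\ln(\phi_x/\phi)|\le(2+|u_x|)/s$. Since $e^{\theta y}-1\le\theta e^y$ for $0\le\theta\le1$, it follows that $|\phi_x/\phi-1|\le\frac2se^{1+|u_x|/2}$. By \eqref{tail},
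\[
\delta:=\sum_x\nu_x\Big|\frac{\phi_x}{\phi}-1\Big|=O(1/s).
\]
Using $\sum_{z\to x}\nu_x\nu_z=\frac12(1-\sum_x\nu_x^2)\ge\frac12-\frac1{2\Phi}$, we obtain
\begin{equation}\label{first}
\sum_{z\to x}\pi_xg_z\ge\Big(\frac12-\frac1{2\Phi}-\delta\Big)\phi\,\Phi^2\qquad\text{and}\qquad\sum_x\pi_x\le(1+\delta)\phi\,\Phi .
\end{equation}
By \eqref{sum}, \eqref{second} and \eqref{first}, some $x\in X$ satisfies
\[
\Phi_x\ge\frac{\frac12-\frac1{2\Phi}-\delta}{1+\delta}\,\Phi-\frac r2\ge\Big(\frac12-\frac{A'}s\Big)\Phi
\]
for an absolute constant $A'$. Here we used $\Phi\ge s^3/2$.

Finally, let $A=A'+1$ and $\Phi\ge s^3$, and suppose that fewer than $\Phi/s$ vertices have the properties in (c). Delete all of them from $X$. Each deletion lowers the potential by at most $1$, so the potential is still at least $(1-\frac1s)\Phi\ge s^3/2$. By what we have just proved, and since the potential is monotone in its first argument, some remaining vertex $x$ has $\Phi_x\ge(\frac12-\frac{A'}s)(1-\frac1s)\Phi\ge(\frac12-\frac As)\Phi$. This is a contradiction.
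\end{proof}

We now build copies of $P^K_\ell$, each of which is also a copy of $P^k_\ell$. Put $k_1=\ell-(L-1)K$ and $k_2=\dots=k_L=K$. For $t\le L$, we will choose vertices $x_{t,1},\dots,x_{t,k_t}$ from $X_t$, in this order. The sets $X_1,\dots,X_{L+1}$ shrink during the process, and we keep their names. Whenever a vertex $x$ is chosen from $X_t$, we replace
\begin{equation}\label{update}
X_t\ \text{ by }\ X_t\cap N^-(x)\qquad\text{and}\qquad X_{t+1}\ \text{ by }\ X_{t+1}\cap N^+(x).
\end{equation}
There are $s$ rounds. In round $j$ we go through $t=1,\dots,L$, and for each $t$ we choose those $x_{t,i}$ for which $(j-1)r<i\le\min\{jr,k_t\}$.

By \eqref{update}, we have $x_{t,i'}\to x_{t,i}$ for $i'>i$. Also $x_{t,i}\to x_{t+1,i'}$ for $i'\ge i$, because in this case $x_{t+1,i'}$ is chosen after $x_{t,i}$. These are exactly the edges needed for
\begin{equation}\label{path}
x_{1,k_1},\dots,x_{1,1},\ x_{2,K},\dots,x_{2,1},\ \dots,\ x_{L,k_L},\dots,x_{L,1}
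\end{equation}
to be a copy of $P^K_\ell$. It remains to show that there are many options for each vertex.

At any moment, let $b_t$ be the number of vertices chosen so far from $X_{t-1}$ and $X_t$ together (for $t=1$, from $X_1$ alone). We claim that there is an absolute constant $D$ for which the following can be arranged. After round $j$, all the sets are non-empty, and for every $t\le L$ there is $w_t>0$ with
\begin{equation}\label{inv}
d(x,X_{t+1})\ge q+w_t\quad\text{for all }x\in X_t,\qquad\qquad|X_t|\,w_t^r\ge M\,2^{-b_t}s^{-2r}2^{-Djs}.
\end{equation}
For $j=0$ this follows from \eqref{start}, with $w_t=1/s$.

Suppose that \eqref{inv} holds after round $j-1$. During round $j$, write
\[
F_t=M\,2^{-b_t}s^{-2r}2^{-D(j-1)s},
\]
so that $F_t$ is halved whenever a vertex is chosen from $X_{t-1}$ or $X_t$. The constants in the terms $O(s)$ below do not depend on $D$ or $t$, and we take $D$ larger than all of them. We always have $b_t\le2K$, and $M\ge2^{2k+E}/(4s)$. So if $C$ and $k$ are large enough, then
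\begin{equation}\label{room}
2^{-Ds}F_t\ge M\,2^{-2K-O(s^2\log s)}\ge\max\{s^3,\ M2^{-3K}\}.
\end{equation}

For $t=1,\dots,L$ in turn, we carry out the following step.
\begin{enumerate}[label=(\roman*)]
\item So far in this round, $X_{t+1}$ has not changed, and $X_t$ has changed only in step $t-1$. By (ii) and (iii) for that step, $X_t$ kept at least a $q$-fraction of its vertices at each of the at most $r$ choices, and then at least a $2^{-4s}$-fraction. Since $(2q)^r=2^{-O(s)}$, \eqref{inv} and Lemma \ref{step}(a) give $\Phi(X_t,X_{t+1})\ge2^{-O(s)}F_t$.

\item Choose the at most $r$ required vertices of $X_t$ one at a time. Each time, take any of the vertices given by Lemma \ref{step}(c) for the current pair $(X_t,X_{t+1})$, and apply \eqref{update}. Since $(1-2A/s)^r=2^{-O(s)}$, the bound $\Phi(X_t,X_{t+1})\ge2^{-O(s)}F_t$ holds throughout. By \eqref{room} the lemma is applicable, and it offers at least $2^{-Ds}F_t/s$ options each time. Each choice keeps at least a $q$-fraction of $X_{t+1}$.

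\item By Lemma \ref{step}(b), we can shrink $X_t$ and redefine $w_t$ so that $d(x,X_{t+1})\ge q+w_t$ for all $x\in X_t$, and $|X_t|w_t^r\ge2^{-O(s)}F_t$. As $|X_t|\le M$, \eqref{room} gives $w_t\ge2^{-3K/r}=2^{-3s}$. Now keep in $X_{t+1}$ only the vertices $y$ with
\begin{equation}\label{back}
d(X_t,y)\ge q+(1-1/r)w_t .
\end{equation}
By $(*)$, they form a fraction at least $w_t/r\ge2^{-4s}$ of $X_{t+1}$.
\end{enumerate}

The later steps leave $X_t$ unchanged and only remove vertices from $X_{t+1}$. So after step $L$, \eqref{back} holds for all $t\le L$ and all $y\in X_{t+1}$. To finish the round we return to out-degrees, going through $t=L,L-1,\dots,1$. When we reach $t$, \eqref{back} still holds for every $y$ in the non-empty set $X_{t+1}$. By $(*)$, a fraction at least $(1-1/r)w_t/r\ge2^{-4s}$ of the vertices $x\in X_t$ satisfy
\[
d(x,X_{t+1})\ge q+(1-1/r)^2w_t .
\]
Keep only these, and replace $w_t$ by $(1-1/r)^2w_t$. This multiplies $|X_t|w_t^r$ by at least $2^{-4s}/16$. Hence $|X_t|w_t^r\ge2^{-O(s)}F_t\ge 2^{-Ds}F_t$, and \eqref{inv} holds after round $j$.

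We can now count. Fix a rule for selecting the subsets in (iii), so that the process is determined by the chosen vertices. Different runs then give different sequences \eqref{path}. By (ii), the vertex $x_{t,i}$ has at least $M2^{-b_t-O(s^2\log s)}$ options, where $b_t$ is evaluated just before it is chosen. This number $b_t$ does not depend on the run. It counts the vertices $x_{t,i'}$ with $i'<i$, the vertices $x_{t-1,i'}$ with $i'\le i$, and at most $r$ others. Those of the first two kinds are previously chosen neighbours of $x_{t,i}$ in $P^K_\ell$. So the sum of these numbers over all $\ell$ vertices is at most
\[
e(P^K_\ell)+r\ell\le e(P^k_\ell)+(K-k+r)\ell=e(P^k_\ell)+O(s^2)\ell .
\]
Since $M\ge n/(4s\ell)$, the number of copies of $P^k_\ell$ in $T$ is at least
\[
2^{-e(P^k_\ell)}\Big(M2^{-O(s^2\log s)}\Big)^\ell\ge2^{-e(P^k_\ell)}\Big(\frac{n}{2^E\ell}\Big)^\ell ,
\]
provided that $C$ is large enough. This proves the lower bound.

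For the upper bound we use the construction of \cite{Y,ten}, with the part size adapted to $\ell$. Let $R=\lceil\ell/k^2\rceil$, and split $n$ vertices into parts $V_1,\dots,V_R$ of size at most $\lceil n/R\rceil\le2k^2n/\ell$. Orient all edges from $V_i$ to $V_j$ for $i<j$, and orient the edges inside the parts independently and uniformly at random. A copy of $P^k_\ell$ consists of $R$ consecutive, possibly empty, segments lying in $V_1,\dots,V_R$. There are $\binom{\ell+R-1}{\ell}\le4^\ell$ ways to choose their lengths. At most $(R-1)k^2\le\ell$ edges of $P^k_\ell$ join different segments, and every other edge is present with probability $1/2$, independently. So the expected number of copies is at most
\[
4^\ell\Big(\frac{2k^2n}{\ell}\Big)^\ell2^{\ell-e(P^k_\ell)}=2^{-e(P^k_\ell)}\Big(\frac{16k^2n}{\ell}\Big)^\ell ,
\]
and some tournament has at most this many. \qed

\begin{rem}
Take any tournament on $n\ge2^{2k+E}\ell$ vertices and choose $N\ge2\ell$ of them uniformly at random. Each copy of $P^k_\ell$ survives with probability at least $(N/2n)^\ell$. By Theorem \ref{main}, the expected number of surviving copies is at least $1$ once $N\ge2^{k+E+1}\ell$. This covers every model in which the vertices receive independent, identically distributed labels and the edges are oriented independently according to the labels, since we may sample $n$ vertices first. Random blow-ups and geometric models are examples. No such model can give $c_k\le2^{-(1+\varepsilon)k}$, for fixed $\varepsilon>0$ and large $k$, by having fewer than one copy in expectation.

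Our proof stops at $\ell=n/2^{2k+o(k)}$ because a vertex chosen in the last round has about $2k$ earlier neighbours, although the average is only $k$. Embedding the path from left to right would give each vertex at most $k$. In that order, however, a chosen vertex also changes the density between two other candidate sets, and the symmetry behind \eqref{second} is lost.
\end{rem}

\end{document}
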